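# Differential Equation Short-Horizon Quantifier Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves a Tarski–Seidenberg theorem for polynomial differential equations on short time horizons. Consider a loop-free formula of differential dynamic logic whose differential equations start in a bounded region and run for time at most $s$. It is equivalent to a formula of real arithmetic whenever $s$ is below a positive semialgebraic function of the parameters. No robustness, solvability or number-theoretic hypothesis is needed.

Platzer and Qian asked whether local progression of semialgebraic sets is decidable. For bounded initial sets it follows that the problem is decidable in polynomial time once the dimension, the degree and the number of atoms are fixed. For unbounded initial sets it is shown to be undecidable.

The procedure for bounded sets is explicit except for one integer, which depends on these three numbers. That integer is computed here for flows with an elementary closed form, including all parametric linear systems. It is not computed in general: doing so would decide the center problem for polynomial Abel equations.

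## 1 Introduction

Safety proofs for cyber-physical systems are usually inductions over control cycles. The inductive step concerns an ordinary differential equation (ODE) that runs for one short sampling period. In differential dynamic logic (dL) [22], such a step has the form

$$\mathrm{SAFE}(I,S,T)\;\equiv\;\forall x\,\forall t\,\big(I\wedge t=0\to[x'=p(x),\,t'=1\,\&\,t\le T]\,S\big),$$

where $p$ is polynomial and $I,S\in\mathrm{FOL}_{\mathbb R}$ are formulas of real arithmetic. Whether *some* period is short enough is the question of *local progression*:

$$\mathrm{LP}(I,S)\;\equiv\;\exists s{>}0\,\forall x\,\forall t\,\big(I\wedge t=0\to[x'=p(x),\,t'=1\,\&\,t\le s]\,(t>0\to S)\big).$$

Platzer and Qian [24] proved that dL is complete for $\mathrm{LP}(I,S)$ when $I$ is compact and $S$ is open, and deduced completeness for robust safety. They asked whether local progression is decidable for semialgebraic sets in general. The general case is *exact*: trajectories may touch the boundary of $S$ or slide along it. Exact safety on a given horizon contains the bounded continuous Skolem problem [2], which is known to be decidable only under Schanuel's conjecture [5].

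This article shows that the number-theoretic difficulty disappears on short horizons. It does so for all polynomial ODEs, and for formulas with arbitrarily nested quantifiers, modalities and domain constraints.

**Comparison.** A single *point* progresses into $S$ exactly when finitely many Lie derivatives have the right signs [19, 25]. A *set* needs one duration that works for all of its points, so the pointwise criterion is not sufficient. The method of [24] certifies such a duration through a margin $t^k$ between the flow and the unsafe set. That margin need not exist when $S$ is not open or $I$ is not closed. Even in the compact-open case, the method confirms progression but does not refute it.

**Inductiveness.** Consider an oscillator with a sampled damper that has a dead zone of width $\mu$:

$$\big(\ \text{if } x^2>\mu^2 \text{ then } u:=-x \text{ else } u:=0;\quad t:=0;\quad\{x'=u-y,\ y'=x,\ t'=1\,\&\,t\le s\}\ \big)^*.$$

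Is the disc $x^2+y^2\le1$ a loop invariant for some $s>0$? From $(x_0,y_0)$, the quantity $x^2+y^2$ changes in time $t$ by

$$2u\big(x_0\sin t-(y_0-u)(1-\cos t)\big).$$

For $\mu\ne0$ this is nonpositive on the disc for all small $t$, so the answer is yes. The invariant is not robust in the sense of [24], because trajectories with $u=0$ slide along its boundary. For $\mu=0$ every individual point still progresses into the disc. Yet the boundary point with $x_0=t/4$ and $y_0>0$ is outside the disc at time $t$, for every small $t$, so the answer is no.

The dynamics is transcendental, but the answer "$\mu\neq0$" is semialgebraic. The main theorem says that this always happens.

**Contributions.** A *format* fixes the dimension, the degree and the number of atoms of a problem. The results are as follows (see Table 1).

1. **Quantifier elimination** (Theorem 4.2). For every short formula $\varphi(\lambda,s)$ of dL there are $\psi\in\mathrm{FOL}_{\mathbb R}$ and a semialgebraic function $\sigma>0$ such that
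$$\models\ 0<s\le\sigma(\lambda)\to\big(\varphi(\lambda,s)\leftrightarrow\psi(\lambda)\big).$$
2. **Exact decidability** (Corollary 4.6). In each format, local progression from bounded sets is decidable in polynomial time. So is exact safety on horizons $T\le2^{-c\ell}$, where $\ell$ is the length of the remaining data and $c$ depends on the format.
3. **Progress formulas for sets** (Theorems 5.2 and 5.6). An explicit sequence of arithmetic formulas is equivalent to local progression from some index on. The index is computable for flows with a closed form.
4. **Limits** (Section 6). For unbounded initial sets, dL is complete for affine ODEs, but no effective calculus is complete for quadratic ones. For bounded sets, one algorithm for all formats would decide the center problem.

| Dynamics | Initial set | Local progression |
|---|---|---|
| polynomial, fixed format | bounded | decidable in polynomial time |
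| closed form, all formats | bounded | decidable |
| affine, all formats | arbitrary | decidable, and dL is complete |
| quadratic, one fixed format | unbounded | not computably enumerable |
| polynomial, all formats | compact | open; at least as hard as the center problem |

*Table 1. Decidability of local progression.*

The last row marks where this article falls short. Items 1 and 2 prove that $\psi$, $\sigma$ and the algorithms exist, but do not compute them from the format.

## 2 Related Work

To the author's knowledge, no earlier result decides local progression for general bounded semialgebraic sets, or reduces exact short-time properties of arbitrary polynomial ODEs to real arithmetic.

***Proof theory of ODEs:*** Semialgebraic invariance is decidable [19] and completely axiomatized [25, 21], using the progress of points. Completeness on bounded horizons is known for open properties of compact initial value problems [23, 26] and for topologically robust safety [24]. Robust reachability of hybrid systems is treated in [1]. The results on bounded horizons all use a margin of safety at positive times, which this article does not need.

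***Analytic geometry:*** Two ideas in Section 5 are due to Gabrielov. One is to strengthen strict inequalities by a power of a small variable and then pass to Taylor polynomials, which he used to describe closures of semianalytic sets [14]. The other is to bound Łojasiewicz exponents by counting complex solutions [13]. See [15] for the effective Pfaffian theory. The effective finiteness theorem used here is due to Berarducci and Servi [3] and rests on Khovanskii's bounds [18]. Binyamini [4] has proved such theorems for a larger class of functions.

***Valued fields:*** Quantifier elimination for valued fields with analytic structure [9, 6, 8] expresses the principle that analytic functions add no structure to the residue field. Proposition 4.5 is an instance of this principle and can probably also be derived from those results. It is proved here directly, using automorphisms and the axiomatization of [12].

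## 3 Preliminaries

### 3.1 Differential Dynamic Logic

Terms are polynomials over $\mathbb Q$. *Semialgebraic* always means definable in $\mathrm{FOL}_{\mathbb R}$, hence with rational coefficients. Programs are built from assignments $x:=e$ and $x:=*$, tests $?\varphi$, ODEs $\{x'=p\,\&\,Q\}$, composition, choice and repetition. An ODE may run for any duration during which its solution exists and satisfies $Q$. The formula $[\alpha]\varphi$ says that $\varphi$ holds after every run of $\alpha$, and $\langle\alpha\rangle\varphi$ says that it holds after some run. The calculus is the one used in [24, 25].

**Definition 3.1 (Format).** A problem $(p,I,S)$ has *format* $(n,d,h)$ if it has $n$ state variables, $I$ and $S$ are quantifier-free with at most $h$ atoms, and all polynomials have degree at most $d$.

Up to finitely many choices of Boolean structure, the problems of one format form a single family $p(\lambda,x)$, $I(\lambda,x)$, $S(\lambda,x)$ indexed by the coefficient vector $\lambda$.

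### 3.2 Subanalytic Geometry

The structure $\mathbb R_{\rm an}$ is the ordered real field with one function symbol for each power series that converges near a cube $[-1,1]^m$. The symbol is interpreted as $0$ outside the cube. The theory of this structure is $T_{\rm an}$.

**Theorem 3.2 ([9, 10]).** *The structure $\mathbb R_{\rm an}$ is o-minimal and model complete, and it defines all compact semianalytic sets. Every bounded definable function on an interval $(0,\varepsilon)$ is, near $0$, a convergent power series in $w^{1/q}$ for some integer $q\geq1$. In particular, $\mathbb R_{\rm an}$ is polynomially bounded.*

Three standard facts about o-minimal expansions of the real field are used [11]:

- They have definable choice.
- The finite members of a definable family have bounded size.
- A definable function on a nonempty set $C$ is continuous at all points outside a subset of dimension less than $\dim C$.

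For an ordered field $k$, let $k((s^{\mathbb Q}))$ be the field of series $\sum_{r\in\mathbb Q}a_rs^r$ with well-ordered support. It is ordered so that $s$ is positive and smaller than every positive element of $k$. A series is *infinitesimal* if its support is positive.

**Lemma 3.3 (Series models).** *Let $k\models T_{\rm an}$ and $\mathbb K=k((s^{\mathbb Q}))$. Interpret each symbol $f$ on the unit cube of $\mathbb K$ by*

$$f(a+\varepsilon)=\sum_\gamma\frac{\partial^\gamma f(a)}{\gamma!}\,\varepsilon^\gamma\qquad(a\in k^m,\ \varepsilon\text{ infinitesimal}).$$

*Then $\mathbb K$ is an elementary extension of $k$.*

The case $k=\mathbb R$ is in [12]. Appendix A checks that the argument works for every $k$.

**Theorem 3.4 (Svenonius [17, §10.5]).** *Let $T$ be a complete theory in a language $L'\supseteq L$, and let $\zeta$ be an $L'$-formula. Suppose that in every model of $T$, every automorphism of the $L$-reduct preserves the set defined by $\zeta$. Then $\zeta$ is equivalent modulo $T$ to an $L$-formula.*

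Write $\mathbb R_{\rm el}=(\mathbb R,+,\cdot,<,\exp,\arctan)$. Both added functions are Pfaffian on all of $\mathbb R$.

**Theorem 3.5 (Effective finiteness [3, 18]).** *The structure $\mathbb R_{\rm el}$ is o-minimal. From a formula defining a family of sets, one can compute a bound on the size of its finite members.*

### 3.3 Flows

Let $\operatorname{fl}(x,t)$ denote the flow of $x'=p(x)$. On short horizons, all flows of a given dimension and degree come from one power series with rational coefficients.

**Lemma 3.6 (Universal flow).** *For all $n,d$ there are $r\in\mathbb Q^+$ and $\Phi\in\mathbb Q[[b]]^n$, convergent near the polydisc $\|b\|_\infty\le r$, with the following property. Let $p$ be a polynomial vector field on $\mathbb C^n$ of degree at most $d$, and put $\beta(x)=(\partial^\gamma p(x)/\gamma!)_{|\gamma|\le d}$. Whenever $\|t\beta(x)\|_\infty\le r$, the flow exists and*

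$$\operatorname{fl}(x,t)=x+\Phi\big(t\beta(x)\big).$$

*Proof.* Consider $dz/d\tau=\sum_{|\gamma|\le d}b_\gamma z^\gamma$ with $z(0)=0$. For small $b$ the right-hand side is bounded by $1/2$ on the unit polydisc. Hence $\Phi(b):=z(1)$ exists and is holomorphic in $b$.

Expand $z(\tau)$ in powers of $b$. Each coefficient is the integral from $0$ to $\tau$ of an integer polynomial in coefficients of lower order. By induction it lies in $\mathbb Q[\tau]^n$, so $\Phi$ has rational coefficients.

Finally, $z(\tau)=\operatorname{fl}(x,\tau t)-x$ solves the equation with $b=t\beta(x)$. ∎

A *complex flow* for $p(\lambda,x)$ consists of open sets $\Omega_\lambda\subseteq\mathbb C^{n+1}$ and the holomorphic solutions $\operatorname{fl}_\lambda$ on them. Each $\Omega_\lambda$ must contain $\mathbb C^n\times\{0\}$ and be closed under multiplying $t$ by numbers of modulus at most $1$. Then $\operatorname{fl}_\lambda$ is real at real points. By Lemma 3.6, every polynomial family has a complex flow definable in $\mathbb R_{\rm an}$, with $\Omega_\lambda=\{\|t\beta(\lambda,x)\|_\infty<r\}$.

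## 4 Short Horizons

This section eliminates quantifiers and modalities from formulas whose ODEs run briefly. Fix parameters $\lambda=(\lambda_1,\dots,\lambda_m)$ and a variable $s$ for the horizon.

**Definition 4.1 (Short formula).** A *short ODE* is a program

$$?\big(\|x\|^2\le\rho(\lambda)\big);\quad t:=0;\quad\{x'=p(\lambda,x),\ t'=1\,\&\,Q\wedge t\le s\},$$

where $\rho$ is a term in $\lambda$ and $Q\in\mathrm{FOL}_{\mathbb R}$. Inputs held constant are listed in $x$ with derivative $0$. A dL formula is *short* if:

- it has no repetition, and all its ODEs are short;
- its free variables are among $\lambda,s$;
- it never quantifies or changes $\lambda$ or $s$.

Quantifiers range over all of $\mathbb R$, and $s$ may occur in terms. The initial test is the only boundedness requirement. Theorem 6.2 shows that it cannot be dropped.

**Theorem 4.2 (Short-horizon quantifier elimination).** *For every short formula $\varphi(\lambda,s)$ there are $\psi(\lambda)\in\mathrm{FOL}_{\mathbb R}$ and a semialgebraic function $\sigma:\mathbb R^m\to(0,1]$ such that*

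$$\models\ 0<s\le\sigma(\lambda)\to\big(\varphi(\lambda,s)\leftrightarrow\psi(\lambda)\big).$$

The idea of the proof is as follows. When $s$ is infinitesimal, the flow is evaluated by substituting into a series with rational coefficients. This operation commutes with every automorphism of the field containing the parameters. A property preserved by all field automorphisms is semialgebraic, which gives $\psi$. Applying the same principle to a local version of $\varphi$ gives $\sigma$.

### 4.1 Quantifier Elimination

**Definition 4.3 (Guarded formula).** A *guarded atom* is a formula

$$\|w\|^2\le\rho(\lambda)\ \wedge\ 0\le\tau\le s\ \wedge\ v=\Phi(\tau\beta(w)).$$

Here $w,\tau,v$ are variables, $\beta$ is a polynomial map over $\mathbb Q$, and $\rho$ is a term in $\lambda$. The function $\Phi$ is one of the series of Lemma 3.6, extended by $0$ outside its cube of radius $r$. A *guarded formula* $\theta(\lambda,s)$ is built from guarded atoms and polynomial inequalities over $\mathbb Q$, using connectives and quantifiers over variables other than $\lambda,s$.

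Guarded formulas are formulas of $\mathbb R_{\rm an}$.

**Lemma 4.4 (Translation).** *For every short $\varphi$ there are a guarded $\theta$ and a semialgebraic $\sigma_0:\mathbb R^m\to(0,1]$ such that $\varphi$ and $\theta$ agree whenever $0<s\le\sigma_0(\lambda)$.*

*Proof.* Let $\sigma_0(\lambda)$ be the largest number in $(0,1]$ such that $\sigma_0(\lambda)\|\beta(\lambda,x)\|_\infty\le r$, for each ODE of $\varphi$ and each $x$ passing its test. It exists because balls are compact, and it is semialgebraic.

For $s\le\sigma_0(\lambda)$, Lemma 3.6 expresses the relation

$$\operatorname{Fl}(x,\tau,y)\;\equiv\;\|x\|^2\le\rho(\lambda)\wedge0\le\tau\le s\wedge y=\operatorname{fl}(x,\tau)$$

by a guarded atom with $w=(\lambda,x)$. The short ODE leads from $x$ to $y$, with final clock value $\tau$, exactly when

$$\operatorname{Fl}(x,\tau,y)\wedge\forall\tau'\,\forall y'\,\big(\tau'\le\tau\wedge\operatorname{Fl}(x,\tau',y')\to Q(y',\tau')\big).$$

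Assignments, tests, composition, choice and modalities have their usual first-order translations. The claim follows by structural induction. ∎

**Proposition 4.5 (Eventual truth is semialgebraic).** *For every guarded $\theta$, the following set is semialgebraic:*

$$Z=\{\lambda\in\mathbb R^m:\theta(\lambda,s)\text{ holds for all sufficiently small }s>0\}.$$

*Proof.* The set $Z$ is defined by a formula of $\mathbb R_{\rm an}$. Let $k\models T_{\rm an}$, and let $\alpha$ be an automorphism of $k$ as an ordered field. By Theorem 3.4 it suffices to show that $\alpha$ preserves $Z(k)$. Let $\mathbb K=k((s^{\mathbb Q}))$ as in Lemma 3.3.

By o-minimality, for each $\lambda\in k^m$ there is $s_0>0$ in $k$ such that $\theta(\lambda,\cdot)$ has a constant truth value on $(0,s_0)$. This remains true in the elementary extension $\mathbb K$, where the series $s$ lies in $(0,s_0)$. Therefore

$$\lambda\in Z(k)\iff\mathbb K\models\theta(\lambda,s).\tag{1}$$

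Apply $\alpha$ to the coefficients of series. This defines an automorphism $\hat\alpha$ of the ordered field $\mathbb K$ that fixes $s$.

Suppose $(w,\tau,v)$ satisfies a guarded atom with parameters $\lambda\in k^m$. Then $w$ is bounded by an element of $k$ and $\tau$ is infinitesimal. So $\varepsilon=\tau\beta(w)$ is infinitesimal, and $v=\sum_\gamma c_\gamma\varepsilon^\gamma$, where the $c_\gamma$ are the rational coefficients of $\Phi$.

Each coefficient of this sum is a polynomial over $\mathbb Q$ in finitely many coefficients of $\varepsilon$. Hence $\hat\alpha(v)=\Phi(\hat\alpha(\varepsilon))$, and $\hat\alpha(w,\tau,v)$ satisfies the same atom with parameters $\alpha(\lambda)$. The converse follows by using $\alpha^{-1}$.

Polynomial inequalities over $\mathbb Q$ are also preserved, and $\hat\alpha$ is a bijection. Induction on $\theta$ gives

$$\mathbb K\models\theta(\lambda,s)\iff\mathbb K\models\theta(\alpha(\lambda),s).$$

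By (1), $\alpha$ preserves $Z(k)$. ∎

*Proof of Theorem 4.2.* Take $\theta$ and $\sigma_0$ from Lemma 4.4, and let $\psi$ define the set $Z$ of Proposition 4.5. The formula $\chi\equiv(\theta\leftrightarrow\psi)$ is guarded. By o-minimality it holds, for each $\lambda$, for all small $s$. So

$$\eta(\lambda)=\sup\{s_0\in(0,1]:\chi(\lambda,s)\text{ holds for all }s\in(0,s_0]\}$$

is positive and definable in $\mathbb R_{\rm an}$. It suffices to find a positive semialgebraic $\sigma_1\le\eta$ and to put $\sigma=\min(\sigma_0,\sigma_1/2)$. We construct $\sigma_1$ on every nonempty semialgebraic set $C\subseteq\mathbb R^m$, by induction on $\dim C$.

Let $C^\circ$ be the set of points of $C$ near which $\eta|_C$ is bounded away from $0$. Equivalently, $\lambda\in C^\circ$ if, for all small $s$,

$$\lambda\in C\ \wedge\ \forall\lambda'\,\forall s'\,\big(\lambda'\in C\wedge\|\lambda'-\lambda\|\le s\wedge0<s'\le s\to\chi(\lambda',s')\big).\tag{2}$$

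For $s\le1$, formula (2) is equivalent to a guarded formula. To see this, choose for each $\rho$ in $\chi$ a term $\rho^+(\lambda)$ that bounds $\rho(\lambda')$ whenever $\|\lambda'-\lambda\|\le1$. An atom of $\chi(\lambda',s')$ is then the conjunction of $\|w\|^2\le\rho(\lambda')$, of $\tau\le s'$, and of the guarded atom with bounds $\rho^+(\lambda)$ and $s$.

By Proposition 4.5, $C^\circ$ is semialgebraic. It contains every point at which $\eta|_C$ is continuous, so $C\setminus C^\circ$ is empty or has smaller dimension than $C$. The induction hypothesis covers that set.

Partition $C^\circ$ into finitely many semialgebraic cells, and let $D$ be one of them. Cells are locally closed, so the frontier $\partial D=\overline D\setminus D$ is closed. On $D$ define

$$\nu(\lambda)=1+\|\lambda\|+1/\operatorname{dist}(\lambda,\partial D),$$

omitting the last term if $\partial D$ is empty. The sets $\{\nu\le u\}$ are compact subsets of $D$, and $\eta$ is locally bounded away from $0$ on $D$. Hence the infimum $e(u)$ of $\eta$ on $\{\nu\le u\}$ is positive. Set $e(u)=1$ if that set is empty.

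The function $e$ is definable and nonincreasing. By polynomial boundedness there is an integer $c$ with $e(u)\ge u^{-c}/c$ for all $u\ge1$. So $\sigma_1=\nu^{-c}/c$ works on $D$. ∎

### 4.2 Decidability

**Corollary 4.6 (Exact decidability).** *For every format there is a constant $c$ such that the following hold for rational problems of that format with bounded $I$ and bit length $\ell$.*

1. *$\mathrm{LP}(I,S)$ is decidable in polynomial time. When it holds, $s=2^{-c\ell}$ is a witness.*
2. *$\mathrm{SAFE}(I,S,T)$ is decidable in polynomial time for $0<T\le2^{-c\ell}$.*
3. *There are finitely many valid formulas which, added to dL as axioms, prove or refute all these statements.*

*Proof.* Fix the Boolean structure and add a parameter $R$. Apply Theorem 4.2 to

$$\forall x\,\big(I(\lambda,x)\to[?(\|x\|^2\le R);\,t:=0;\,\{x'=p(\lambda,x),t'=1\,\&\,t\le s\}]\,(t>0\to S(\lambda,x))\big).$$

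The set of $\lambda$ with bounded $I$ is semialgebraic. On it, substitute the semialgebraic function $R(\lambda)=\sup(\{0\}\cup\{\|x\|^2:I(\lambda,x)\})$, so that the test always succeeds.

The displayed formula stays true when $s$ decreases. We therefore obtain a quantifier-free $\psi(\lambda)$ equivalent to $\mathrm{LP}$, and a semialgebraic $\sigma(\lambda)>0$ that is a witness whenever $\psi$ holds. For $0<T\le\sigma(\lambda)$, safety is equivalent to $\psi\wedge\forall x\,(I\to S)$. These fixed formulas of real arithmetic can be evaluated in polynomial time, and the two equivalences serve as the axioms in item 3.

It remains to bound $\sigma$. Its graph is described by finitely many fixed polynomials $P(\lambda,y)$. For each $\lambda$, the number $\sigma(\lambda)$ is a root of some $P(\lambda,\cdot)$ that is not identically zero. For rational $\lambda$, clearing denominators gives integer coefficients with $O(\ell)$ bits. Cauchy's root bound yields $\sigma(\lambda)\ge2^{-c\ell}$. ∎

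The same argument applies when a domain constraint is included in the format. The next consequence concerns safety for unbounded time.

**Corollary 4.7 (Exact loop invariants).** *Let $\mathit{ctrl}$ be a discrete loop-free program, $\mathit{plant}$ a short ODE and $J(\lambda,x)\in\mathrm{FOL}_{\mathbb R}$. Suppose that $\forall x\,(J\to[\mathit{ctrl};\mathit{plant}]J)$ is short. The set of $\lambda$ for which $J$ is a loop invariant for all small $s$ is semialgebraic. There is a semialgebraic $\sigma>0$ such that, for those $\lambda$ and all $0<s\le\sigma(\lambda)$,*

$$\models\ J\to[(\mathit{ctrl};\mathit{plant})^*]\,J.$$

*Proof.* Apply Theorem 4.2 and the loop induction rule. ∎

The parameters may describe the plant, the controller and the invariant. Within a fixed template, finding a controller and an exact invariant for a given plant is thus a problem of real arithmetic.

## 5 Progress Formulas

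This section gives an explicit formula for local progression. Fix $p(\lambda,x)$ and quantifier-free $I(\lambda,x)$ and $S(\lambda,x)$. Let $R$ be one of the parameters, and put $B=\{x:\|x\|^2\le R\}$. The initial set is $I\cap B$. Write the condition for a violation as

$$I(x)\wedge\neg S(y)\ \equiv\ \bigvee_j\big(F_j(x,y)\ge0\wedge G_j(x,y)>0\big),$$

where each $F_j$ and $G_j$ is the minimum of a nonempty finite list of polynomials in $\lambda,x,y$.

**Definition 5.1 (Progress formula of a set).** For $M\ge2$ let

$$Y_M(x,t)=\sum_{i\le M^2}\frac{t^i}{i!}\,\mathcal L_p^i\,x$$

be the Taylor polynomial of the flow, where $\mathcal L_p$ is the Lie derivative. Define

$$V_M(\lambda,t)\;\equiv\;\bigvee_j\exists x{\in}B\ \Big(F_j\big(x,Y_M(x,t)\big)\ge-t^{M^2}\ \wedge\ G_j\big(x,Y_M(x,t)\big)\ge t^M\Big),$$

$$\mathrm{Prog}_M(\lambda)\;\equiv\;\exists s{>}0\ \forall t\,\big(0<t\le s\to\neg V_M(\lambda,t)\big).$$

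Thus strict inequalities are strengthened, and weak ones are relaxed by a much smaller amount. Both are formulas of $\mathrm{FOL}_{\mathbb R}$. Once $M$ is large, the two errors no longer affect the answer.

**Theorem 5.2 (Stabilization).** *There is $M_0$ such that, for all $M\ge M_0$ and all real $\lambda$,*

$$\mathrm{LP}(I\cap B,S)\iff\mathrm{Prog}_M(\lambda).$$

*If a complex flow of $p$ is given by a formula of $\mathbb R_{\rm el}$, then $M_0$ can be computed from that formula, $I$ and $S$.*

### 5.1 Exponents

The proof needs a bound on the rate at which an extremal value can tend to zero.

**Lemma 5.3 (Exponent bound).** *Let $U_\kappa\subseteq\mathbb C^d$ be open sets, and let $e_{1,\kappa},\dots,e_{l,\kappa}$ be holomorphic on $U_\kappa$ and real at real points. Assume that these families are definable in $\mathbb R_{\rm an}$ or in $\mathbb R_{\rm el}$. Then there is $N$, computable in the second case, with the following property.*

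*Let $E$ be a compact set that is a Boolean combination of the sets $\{e_{i,\kappa}\ge0\}$ in $U_\kappa\cap\mathbb R^d$, for some $\kappa$. Suppose that*

$$m(w)=\max\{z_1:z\in E,\ z_2=w\}$$

*is defined and nonzero for all small $w>0$. Then $|m(w)|\ge w^{N+1}$ for all small $w>0$.*

*Proof.* Omit the index $\kappa$, and put $\pi(z)=(z_1,z_2)$.

*Step 1: a definable complex curve.* For $J\subseteq\{1,\dots,l\}$, let $Z_0$ be the common zero set in $U$ of the $e_i$ with $i\in J$. Let $Z_{j+1}$ be the singular locus of $Z_j$. These are analytic subsets of $U$, and $Z_{d+1}=\emptyset$. For $j\le d$, the set $X=Z_j\setminus Z_{j+1}$ is a complex manifold. Define

$$X'=\{z\in X:\pi\text{ has rank at most }1\text{ on }T_zX\},\qquad C=\pi(X')\subseteq\mathbb C^2.$$

The set $X'$ is analytic in $X$. It is therefore a countable union of connected complex manifolds, on each of which $\pi$ has constant rank at most $1$. So $C$ is a countable union of points and holomorphic discs. On each disc the first coordinate is either constant or has countable fibers. Hence $C_v=\{w:(v,w)\in C\}$ is countable for all but countably many $v$.

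A point of $Z_j$ is nonsingular exactly when, near it, $Z_j$ is the graph of a complex differentiable map over an open subset of a coordinate subspace. This condition and the tangent space are first-order. So, for each of the finitely many pairs $(J,j)$, a formula for the family $C_v$ can be written down from the given formulas.

Countable definable sets are finite. Let $N$ bound the size of the finite sets $C_v$, over all $\kappa,v,J,j$. In $\mathbb R_{\rm el}$ it is computable by Theorem 3.5.

*Step 2: the maximum lies on such a curve.* The set $E$ is compact and semianalytic. By definable choice and Theorem 3.2, there are $q\ge1$ and a convergent real power series $\gamma(\tau)$ such that, for small $\tau>0$,

$$\gamma(\tau)\in E,\qquad\pi(\gamma(\tau))=(m(\tau^q),\tau^q).$$

Since $\gamma(0)\in E\subseteq U$, the series maps a small complex disc into $U$. Choose $J=\{i:e_i\circ\gamma\equiv0\}$, and the largest $j$ for which $Z_j$ contains the image of a disc around $0$. Then $\gamma(\tau)\in X$ for all small complex $\tau\ne0$.

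Let $z=\gamma(\tau)$ with $\tau>0$ small. Near $z$ the manifold $X$ is invariant under complex conjugation. Its real points therefore form a real manifold whose tangent space spans $T_zX$ over $\mathbb C$. At these real points near $z$, every $e_i$ has the same sign as at $z$, so the points lie in $E$.

If $\pi$ had rank $2$ on $T_zX$, it would map these points onto a neighborhood of $\pi(z)$ in $\mathbb R^2$. This contradicts the maximality of $z_1$. So $\gamma(\tau)\in X'$ for small $\tau>0$. By the identity theorem, the same holds for all small complex $\tau\ne0$.

*Step 3: counting.* Write $\gamma_1(\tau)=c\tau^a+\cdots$ with $c\ne0$. If $a=0$, the claim is clear. Otherwise, for every small $v\ne0$, the equation $\gamma_1(\tau)=v$ has $a$ distinct small nonzero solutions. They give at least $a/q$ distinct elements $\tau^q$ of $C_v$. Choosing $v$ with $C_v$ finite shows that $a/q\le N$. The claim follows from $|m(w)|\sim|c|\,w^{a/q}$. ∎

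*Proof of Theorem 5.2.* Use a complex flow definable in $\mathbb R_{\rm an}$, or the given one. Put

$$f_j(x,t)=F_j(x,\operatorname{fl}(x,t)),\qquad g_j(x,t)=G_j(x,\operatorname{fl}(x,t)).$$

For $s_0>0$ with $B\times[0,s_0]\subseteq\Omega_\lambda$, consider the compact sets

$$E_j=\{(v,w,x):x\in B,\ 0\le w\le s_0,\ f_j(x,w)\ge0,\ v=g_j(x,w)\},$$

$$E_j'=\{(v,w,x,t):x\in B,\ 0\le t\le s_0,\ 0\le w\le t\,g_j(x,t),\ v=f_j(x,t)\}.$$

They are described by sign conditions on polynomials in $\kappa=(\lambda,s_0)$, the coordinates and the flow. Let $N$ be a common bound from Lemma 5.3, and put $M_0=N+4$.

Fix $\lambda$ and $M\ge M_0$. Replacing the flow by $Y_M$ changes $f_j$ and $g_j$ by $O(t^{M^2+1})$, uniformly on $B$.

*Suppose that local progression fails.* For some $j$ there are arbitrarily small $t>0$ and points $x\in B$ with $f_j(x,t)\ge0$ and $g_j(x,t)>0$. By o-minimality, the function $m$ of $E_j$ is defined and positive at all small $t$. So $m(t)\ge t^{N+1}$.

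A maximizing point $x$ has $f_j\ge0$ and $g_j\ge t^{N+1}$. After truncation, for small $t$, these values are still at least $-t^{M^2}$ and $t^M$ respectively. Thus $V_M(\lambda,t)$ holds for all small $t$, and $\mathrm{Prog}_M(\lambda)$ fails.

*Suppose that local progression holds.* Choose $s_0$ to be a witness. On $B\times(0,s_0]$, the inequality $g_j>0$ then implies $f_j<0$. So the function $m$ of $E_j'$ is negative at every $w>0$ where it is defined.

Assume that the $j$-th disjunct of $V_M(\lambda,t)$ holds for arbitrarily small $t$. For such $t$ and a witness $x$,

$$g_j(x,t)\ge t^M/2,\qquad f_j(x,t)\ge-2t^{M^2}.$$

In particular, $m$ is defined for all small $w>0$, and so $m(w)\le-w^{N+1}$ for small $w$. Taking $w=t^{M+2}\le t\,g_j(x,t)$ gives

$$-2t^{M^2}\le f_j(x,t)\le m(t^{M+2})\le-t^{(M+2)(N+1)}.$$

This is impossible for small $t$, because $(M+2)(N+1)\le(M+2)(M-3)<M^2$. Hence $\mathrm{Prog}_M(\lambda)$ holds. ∎

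### 5.2 Uniform Decidability

Letting $M$ grow with the input removes the unknown index, at the price of finitely many errors in each format.

**Corollary 5.4 (A single algorithm).** *Given a rational problem of length $\ell$ with bounded $I$, find $R$ with $I\subseteq B$ and decide $\mathrm{Prog}_\ell$. On each format, this algorithm runs in polynomial time and decides $\mathrm{LP}(I,S)$ correctly on all but finitely many inputs.*

*Proof.* The answer is correct once $\ell\ge M_0$. Real arithmetic in a fixed number of variables is decidable in polynomial time [7]. The formula $\mathrm{Prog}_\ell$ has $n+2$ variables and polynomial size. A suitable $R\le2^{O(\ell)}$ is found by repeated doubling. ∎

**Definition 5.5 (Closed form).** A *closed form* for $p$ is a formula of $\mathbb R_{\rm el}$ that defines a complex flow of $p$. A system is *parametric linear* if it has the shape $x'=A(\lambda,u)x+a(\lambda,u)$, $u'=0$, with polynomial $A$ and $a$.

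**Theorem 5.6 (Effective elimination).** *Given $p$ with a closed form and $I,S\in\mathrm{FOL}_{\mathbb R}$, one can compute a formula of real arithmetic that is equivalent to $\mathrm{LP}(I,S)$ at all parameters for which $I$ is bounded. A closed form can be computed for every parametric linear system.*

*Proof.* Eliminate the quantifiers of $I$ and $S$, and compute $M_0$ by Theorem 5.2. The required formula is $\exists R\,(I\subseteq B\wedge\mathrm{Prog}_{M_0})$.

For a parametric linear system, append a constant coordinate $1$ to $x$. The flow is then multiplication by $\exp(H)$, where $H=t\tilde A(\lambda,u)$ is a polynomial matrix. Take $\Omega_\lambda=\{\|H\|<1\}$, in the operator norm.

Quantify existentially over decompositions $H=P(\Delta+W)P^{-1}$, with $\Delta$ diagonal and $W$ nilpotent and commuting with $\Delta$. Then

$$\exp(H)=P\,e^\Delta\sum_{i\le n}\frac{W^i}{i!}\,P^{-1}.$$

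The entries of $\Delta$ have modulus less than $1$. On that range the complex exponential is definable, because $e^{y+i\vartheta}=e^y(1+i\xi)/(1-i\xi)$ when $\vartheta=2\arctan\xi$. ∎

The theorem is unconditional, although it allows symbolic matrices and transcendental flows. It covers the oscillator from the introduction.

## 6 Limits of Decidability

### 6.1 Unbounded Initial Sets

Without boundedness, the answer depends sharply on the degree of the ODE.

**Theorem 6.1 (Completeness for affine ODEs).** *Let $p$ be affine with rational coefficients. For arbitrary $I,S\in\mathrm{FOL}_{\mathbb R}$ in the state variables, $\mathrm{LP}(I,S)$ is decidable, and*

$$\models\mathrm{LP}(I,S)\iff\ \vdash_{\rm dL}\mathrm{LP}(I,S).$$

The proof, given in Appendix B, reduces the problem to the progress of a single point.

**Theorem 6.2 (Undecidability for quadratic ODEs).** *There are a quadratic vector field, an affine subspace $I$ and a computable sequence of open semialgebraic sets $S_e$ of one format such that $\{e:\ \models\mathrm{LP}(I,S_e)\}$ is not computably enumerable. In particular, no sound effective calculus is complete for local progression.*

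*Proof.* We detect integers with the sine function, as Richardson did [27]. By Matiyasevich's theorem [20], there is an integer polynomial $P$ such that

$$\{e\in\mathbb N:\exists y\in\mathbb Z^k\ P(e,y)=0\}$$

is computably enumerable and undecidable. Let $P^h(e,u_0,\dots,u_k)$ be its homogenization in $y$. Consider

$$u_i'=0,\qquad a_i'=-u_ib_i,\qquad b_i'=u_ia_i\quad(0\le i\le k),\qquad w'=u_0.$$

Let $I$ be given by $a_i=1$, $b_i=0$ and $w=0$, with $u$ arbitrary. Let $S_e$ be the complement of

$$b_0=\dots=b_k=0\ \wedge\ 3\le w\le4\ \wedge\ P^h(e,u)=0.$$

At time $t>0$ we have $b_i=\sin(u_it)$ and $w=u_0t$. The state is therefore unsafe exactly when $u_0t=\pi$, all $u_i/u_0$ are integers, and these integers solve $P(e,\cdot)=0$.

If a solution exists, some initial state is unsafe at any prescribed time $t>0$. If not, no state is ever unsafe. So $\mathrm{LP}(I,S_e)$ holds exactly when there is no solution. ∎

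This system is parametric linear, so boundedness cannot be dropped from Theorem 5.6 either.

### 6.2 The Center Problem

For $P,Q\in\mathbb Q[\tau]$, consider the Abel equation

$$dy/d\tau=P(\tau)y^2+Q(\tau)y^3.$$

Its return map $y(0)\mapsto y(1)$ is a convergent series $\Pi(y)=y+\sum_{j\ge2}c_jy^j$ with computable rational coefficients. The equation has a *center* if all $c_j$ vanish. This is a much-studied version of Poincaré's center problem [16]. To the author's knowledge, no algorithm for it is known.

**Theorem 6.3 (Center hardness).** *Each of the following would make the center problem decidable, even if it were available only for three-dimensional systems.*

1. *An algorithm for $\mathrm{LP}(I,S)$ with $I$ compact and $S$ open.*
2. *A computable bound for the exponent $k$ in the estimate $\operatorname{dist}(\operatorname{fl}(x,t),S^c)\ge t^k$ of [24], valid whenever a compact $I$ progresses into an open $S$.*
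3. *A sound effective calculus that is complete for $\mathrm{LP}(I,S)$ with $I$ compact and $S$ closed.*

*Proof.* Let $D$ bound the degrees of $P$ and $Q$. The system

$$\varepsilon'=0,\qquad\vartheta'=1,\qquad z'=\varepsilon^DP(\vartheta/\varepsilon)\,z^2+\varepsilon^{2D+1}Q(\vartheta/\varepsilon)\,z^3$$

is polynomial. Let $I\equiv0\le\varepsilon\le1\wedge\vartheta=0\wedge z=1$, and write $z(\varepsilon,t)$ for the solution from $I$. The function $y(\tau)=\varepsilon^{D+1}z(\varepsilon,\varepsilon\tau)$ solves the Abel equation. So, for small $\varepsilon>0$,

$$z(\varepsilon,\varepsilon)=\Pi(\varepsilon^{D+1})/\varepsilon^{D+1}.$$

This equals $1$ for all small $\varepsilon>0$ if there is a center, and for no small $\varepsilon>0$ otherwise.

Let $S_1\equiv(\vartheta\ne\varepsilon\vee z\ne1)$. A violation of $S_1$ requires $t=\varepsilon$. Hence $\mathrm{LP}(I,S_1)$ holds exactly when there is no center, which proves item 1.

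If there is no center, the estimate in item 2 gives $|z(\varepsilon,\varepsilon)-1|\ge\varepsilon^k$ for small $\varepsilon$. Then $c_j\ne0$ for some $j\le k+1$. So a bound on $k$ reduces the center problem to finitely many coefficients.

For item 3, let $S_2\equiv(z-1)^2\le|\vartheta-\varepsilon|$. Without a center, $S_2$ is violated at $t=\varepsilon$ for all small $\varepsilon>0$. With a center, the analytic function $z-1$ vanishes on the line $t=\varepsilon$, so $|z-1|\le C|t-\varepsilon|$ near the origin. Thus $S_2$ holds for $\varepsilon,t\le\delta$, for some $\delta>0$. For $\varepsilon\ge\delta$ it holds at all small $t$, because $z\to1$ uniformly.

So $\mathrm{LP}(I,S_2)$ holds exactly when there is a center. A complete calculus would enumerate the centers, and the non-centers are enumerated by computing the $c_j$. ∎

Thus the completeness theorem of [24] cannot be extended to closed postconditions without deciding the center problem. The same is true of computing $M_0$ for all systems.

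## 7 Conclusion

On short horizons, the exact first-order behavior of polynomial ODEs and loop-free hybrid programs is semialgebraic in their parameters, and so is a sufficient bound on the horizon. Local progression from bounded sets is therefore decidable in every format, with no condition on the topology of the sets. From unbounded sets it is undecidable.

The remaining question is whether the index $M_0$ is computable for all polynomial ODEs. By Theorem 6.3, a positive answer would decide the center problem. The proof of Lemma 5.3 shows what would suffice: an effective finiteness theorem, like Theorem 3.5, for flows as functions of their complex initial values.

## Appendix A: Series Models

*Proof of Lemma 3.3.* By [12, §2], the theory $T_{\rm an}$ is axiomatized by two groups of axioms. The first describes ordered fields in which positive elements have all $n$-th roots. The second consists of universal axioms. They say that the function symbols vanish outside the unit cube, interpret constants and coordinates correctly, and respect sums, products and substitution of real polynomials within the cubes.

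The field $\mathbb K$ is real closed, so it satisfies the first group. The axioms about vanishing, constants and coordinates hold by definition.

Each remaining axiom is an identity $h=f+g$, $h=fg$ or $h=f\circ P$ between analytic functions. Differentiating it gives, for each multi-index, an identity between derivatives at a point $a$ of the cube. In the last case we require that $P(a)$ also lie in its cube. These identities are first-order and true in $\mathbb R_{\rm an}$, so they hold in $k$. Together they say that the formal Taylor series at $a\in k^m$ satisfy the original identity.

If $a+\varepsilon$ and $P(a+\varepsilon)$ lie in their closed cubes, then so do $a$ and $P(a)$. Substitution of infinitesimals into formal power series over $k$ respects sums, products and composition. So the identity holds at $a+\varepsilon$.

Thus $\mathbb K\models T_{\rm an}$ and $k$ is a substructure of $\mathbb K$. By model completeness the extension is elementary. ∎

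## Appendix B: Affine Differential Equations

*Proof of Theorem 6.1.* Write $p(x)=Ax+a$. The flow is $W(t)x_0+w(t)$, where $y=(W,w)$ solves

$$W'=AW,\qquad w'=Aw+a,\qquad y(0)=y_0:=(\mathrm{Id},0).$$

Let $H(y)$ be a quantifier-free equivalent of $\forall x_0\,(I(x_0)\to S(Wx_0+w))$. Then $\mathrm{LP}(I,S)$ holds exactly when $H(y(t))$ holds for all small $t>0$.

Each polynomial $e$ in $H$ either vanishes identically along $y(t)$, or has a constant nonzero sign for small $t>0$. Finitely many Lie derivatives decide which case occurs and determine the sign [19, 25]. This proves decidability.

Suppose now that $\mathrm{LP}(I,S)$ is valid. Identical vanishing is provable by completeness for algebraic postconditions [25]. A nonzero sign on some interval $(0,s]$, with $s\in\mathbb Q^+$, is provable by compact-open completeness [24] applied to $\{y_0\}$. Taking the least of these durations, dL proves

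$$y=y_0\wedge t=0\to[W'=AW,\ w'=Aw+a,\ t'=1\,\&\,t\le s]\,(t>0\to H(y)).\tag{3}$$

In the joint system for $(x,y)$, the equation $x=Wx_0+w$ is an algebraic invariant, so it is provable from $x=x_0\wedge y=y_0$ [25]. It bounds $\|x\|^2$ by a polynomial in $y$ and $x_0$. The bounded differential ghost axiom BDG of [24] therefore transfers (3) to the joint system.

There, $H(y)$, $I(x_0)$ and the invariant imply $S(x)$ by real arithmetic. The variables $y$ satisfy a linear ODE and do not occur in the resulting postcondition, so the vectorial differential ghost axiom [25] removes them. This proves $\mathrm{LP}(I,S)$ with witness $s$. The converse is soundness. ∎
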